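\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}
\newcommand{\ds}{/\!\!/}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
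\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Singularities of character varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that the character variety of a compact Riemann surface of genus $g>0$, for an arbitrary complex reductive group, is reduced, normal and $\QQ$-factorial and has symplectic singularities. Goldman's form extends to resolutions because it comes from a regular form on $G^{2g}$. For $g>1$, the remaining assertions follow from one dimension count and one lemma on cocharacters, and we also recover the classification of symplectic resolutions. For $g=1$, they follow from the Chevalley restriction theorem for commuting pairs, which we prove by a degree bound on local cohomology, without Langlands duality.
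\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of local systems on a compact Riemann surface is usually singular, and Goldman \cite{Gol} equipped a dense open part of it with a symplectic form. It is natural to ask whether the singularities are symplectic in Beauville's sense \cite{Beau}. Bellamy-Schedler \cite{BS} answered this in type A, Herbig-Schwarz-Seaton \cite{HSS} in genus at least two, and Shu \cite{Shu1} in general. The aim of this article is to give a simpler proof of the main theorem of \cite{Shu1}.

Throughout, $G$ is a connected complex reductive group and $\Pi$ is the fundamental group of a closed oriented surface of genus $g$. We write $\Rep(\Pi,G)$ for the \emph{scheme} of homomorphisms $\Pi\to G$, and $\Ch(\Pi,G)=\Rep(\Pi,G)\ds G$ for its quotient by conjugation.

\begin{ThmA}[Theorems \ref{Thm-symp}, \ref{Thm-Qfac} and \ref{Thm-g=1}]\label{Thm-A}
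Let $g>0$. The scheme $\Ch(\Pi,G)$ is reduced and normal, and each of its connected components is $\QQ$-factorial with symplectic singularities.
\end{ThmA}

In \cite{BS} and \cite{Shu1}, Goldman's form is extended to resolutions by Flenner's theorem, which requires the singular locus to have codimension four. In \cite{HSS} it is extended by a theorem of Namikawa, after rationality of the singularities has been proved using jet schemes. We need neither theorem. The form descends from a regular form on $G^{2g}$, and a pole on a resolution would still be visible after base change to the representation scheme (Proposition \ref{Prop-crit}). This base change was used by Jamet \cite[\S4]{Jam} to study forms on quotients of smooth varieties. What remains is essentially normality and $\QQ$-factoriality.

\subsection*{The case $g>1$}\hfill

Like Simpson \cite{Sim}, Bellamy-Schedler and Shu, we deduce normality from a bound on the singular locus of $\Rep(\Pi,G)$. The bound in \cite{Shu1} goes through reducible representations and needs further arguments in several small ranks. We count only the representations that centralise a noncentral element of the Lie algebra. A single estimate then covers all Dynkin types, except $\SL_2$ in genus two, where the count is immediate.

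Factoriality is more delicate, since local factoriality need not pass to a quotient. The obstruction is the action of stabilisers on the fibres of equivariant line bundles \cite{DN}. Following Kaledin-Lehn-Sorger \cite{KLS}, one usually removes it by specialising to a point with semi-simple stabiliser. The component of the trivial representation is treated in \cite{HSS}, for semi-simple groups without rank one factors if $g=2$. In the other components, suitable points were recently constructed type by type in \cite{Shu2}, with the stated purpose of completing the proof of $\QQ$-factoriality in \cite{Shu1}. Lemma \ref{Lem-weight} makes this construction unnecessary. We keep the minimal Levi subgroup of \cite{BFM} and \cite{Shu2}, and show that the obstruction is a cocharacter which is both dominant and antidominant.

The second theorem of \cite{Shu1} follows with little extra work.

\begin{ThmA}[\S\ref{subsec-res}]\label{Thm-B}
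Let $g>1$ and suppose that $G$ is not a torus. A connected component of $\Ch(\Pi,G)$ has no symplectic resolution unless $g=2$ and $[G,G]\cong\SL_2^k$, which is the case resolved by Bellamy-Schedler \cite{BS}.
\end{ThmA}

\subsection*{The case $g=1$}\hfill

Here the difficulty is reducedness and normality. In \cite{Shu1} these are quoted from Li-Nadler-Yun \cite{LNY}, whose proof uses the cocentre of the affine Hecke category and Langlands duality. Sempliner-Yang \cite{SY} have since proved the stronger statement that the commuting scheme is itself normal and Cohen-Macaulay, using the categorical local Langlands correspondence.

We use neither result. The question reduces to the Chevalley restriction theorem for commuting pairs in a Lie algebra. Its surjectivity part is due to Joseph \cite{Jos}, and direct proofs are known for classical types \cite{GG,CN,SXX}. Theorem \ref{Thm-Chev} gives a direct proof in all types. The induction works for the derived form of the statement, which was conjectured in \cite{BFPRW} and whose group version is in \cite{LNY}. Descent to Levi subalgebras, followed by an $\mathfrak{sl}_2$-weight estimate along nilpotent orbits, is Harish-Chandra's method for invariant distributions \cite{HC}; see \cite{LS} for differential operators. Bounding the weights of local cohomology stratum by stratum is a technique of Teleman \cite{Tel}, and an orbitwise version appears for another purpose in \cite[\S5]{Mult}. What we add is a cancellation: along each nilpotent orbit, the determinant of the normal bundle absorbs the odd variables of the Koszul complex.

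The list in \cite{Shu1} of genus one components with symplectic resolutions is a separate result, and we do not revisit it.

\subsection*{Organisation of the article}\hfill

Section \ref{sec-Pre} states the classical results that we quote. Section \ref{sec-Rep} proves the criterion for symplectic singularities in all genera. The dimension count is in Section \ref{sec-Dim}, and Section \ref{sec-Main} concludes for $g>1$. Section \ref{sec-g=1} treats $g=1$ and is independent of Sections \ref{sec-Dim} and \ref{sec-Main}.

\section{Preliminaries}\label{sec-Pre}

The ground field is $\CC$. Reductive groups are connected, while linearly reductive groups need not be. We write $Z_G$ for the centre of $G$, $\fg$ for its Lie algebra, $G_\rho$ for the stabiliser of a point $\rho$, and $H^\circ$ for the identity component of $H$.

\subsection{Algebraic groups}

\begin{Fact}\label{Fact-grp}
Let $G$ be reductive of rank $r$.
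\begin{itemize}
\item[(1)] If $G$ is semi-simple, it has a Zariski dense subgroup with two generators \cite{Kur}, and each of its elements is a commutator \cite{Ree}.
\item[(2)] The adjoint quotient $G\ds G$ has dimension $r$, and each fibre of $G\to G\ds G$ is a finite union of conjugacy classes \cite{Ste}.
\item[(3)] There are finitely many nilpotent orbits in $\fg$. For each nilpotent $e$ there is a cocharacter $\gamma$ such that $\Ad_{\gamma(t)}e=t^2e$, the weights of $\gamma$ on $\fg/[e,\fg]$ are nonpositive, and $\lim_{t\to0}\gamma(t)u\gamma(t)^{-1}$ exists for every $u\in G_e$ \cite[Chapter 3]{CM}.
\item[(4)] A tuple in $G^m$ has a closed conjugation orbit if and only if the closure of the subgroup it generates is linearly reductive \cite[Theorem 3.6]{Ric}.
\end{itemize}
\end{Fact}

\begin{Fact}\label{Fact-GIT}
Let a linearly reductive group $G$ act on an affine scheme $R$ of finite type, with quotient $\pi:R\to X$. Let $\rho$ have a closed orbit, so that $H=G_\rho$ is linearly reductive.
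\begin{itemize}
\item[(1)] The map $\pi$ is surjective and sends disjoint closed invariant subsets to disjoint closed subsets. This remains true after any base change $Y\to X$. If $R$ is normal, so is $X$ \cite[Chapters 0 and 1]{MFK}.
\item[(2)] There is an $H$-stable locally closed affine subscheme $V\ni\rho$ such that $V\ds H\to X$ is \'etale and $G\times^HV\cong R\times_X(V\ds H)$. We have $T_\rho V\cong T_\rho R/T_\rho(G\rho)$. The conjugacy class of the stabiliser of the closed orbit divides $X$ into finitely many locally closed strata, and the stratum through $\pi(\rho)$ has dimension at most $\dim(T_\rho V)^H$ at that point \cite{Lun}.
\item[(3)] If $J$ is the ideal of $G\rho$, then $\hat\cO_{X,\pi(\rho)}=\varprojlim_k(\CC[R]/J^k)^G$. (Indeed, $\bigoplus_k(J^k)^G$ is a finitely generated algebra, so the ideals $(J^k)^G$ define the $J^G$-adic topology.)
\end{itemize}
\end{Fact}

\subsection{Singularities}\hfill

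A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form whose pullback to any resolution is regular. A resolution is \emph{symplectic} if this pullback is nondegenerate. In the following statements, points are scheme-theoretic.

\begin{Fact}\label{Fact-sing}\hfill
\begin{itemize}
\item[(1)] A local complete intersection that is regular in codimension one is normal (Serre's criterion).
\item[(2)] On a normal local complete intersection, a Weil divisor that is Cartier at all points of codimension at most three is Cartier \cite[XI, Th\'eor\`eme 3.13]{SGA2}.
\item[(3)] Symplectic singularities are rational Gorenstein \cite[Proposition 1.3]{Beau}, and two-dimensional rational local rings have finite class groups \cite[Proposition 17.1]{Lip}. Hence, on a variety with symplectic singularities, every Weil divisor has a positive multiple that is Cartier at all points of codimension at most two.
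\item[(4)] A variety with symplectic singularities whose singular locus has codimension at least four is terminal \cite{Nam}. If it is also $\QQ$-factorial and singular, it has no symplectic resolution, since any resolution contracts a divisor.
\end{itemize}
\end{Fact}

Part (4) is used only for Theorem \ref{Thm-B}.

\section{Representation varieties and character varieties}\label{sec-Rep}

After fixing notation, we show that a normal component of $\Ch(\Pi,G)$ has symplectic singularities as soon as it contains one sufficiently good point. We then recall how the components are labelled when $g>1$.

\subsection{Definitions}\hfill

Let $\mu:G^{2g}\to G$ send $(A_j,B_j)_j$ to $\prod_j[A_j,B_j]$. For $z\in Z_G$, let $\Rep_z(\Pi,G)$ be the scheme $\mu^{-1}(z)$, so that $\Rep(\Pi,G)=\Rep_1(\Pi,G)$. A point $\rho\in\Rep_z(\Pi,G)$ makes $\fg$ a $\Pi$-module. By \cite{Gol}, the differentials of the orbit map and of $\mu$ form the cellular cochain complex
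$$
\fg\longrightarrow\fg^{2g}\longrightarrow\fg
$$
of the surface, which computes $H^*(\Pi,\fg)$. Thus the tangent spaces to $\Rep_z(\Pi,G)$ and to the orbit are the cocycles $Z^1$ and the coboundaries $B^1$. Fix an invariant nondegenerate symmetric form on $\fg$. By Poincar\'e duality, the cup product is a symplectic form on $H^1(\Pi,\fg)$, and the cokernel of $d_\rho\mu$ is dual to $\fg^\Pi$.

From now on, $R$ denotes a connected component of $\Rep(\Pi,G)$ and $\pi:R\to X$ its quotient. Both the cup product and its inverse are given by algebraic formulae on cochains:
\begin{itemize}
\item[(a)] There is a $G$-invariant regular $2$-form $\Omega$ on $G^{2g}$ such that, at every $\rho\in R$, the restriction of $\Omega$ to $Z^1$ is the cup product and the restriction of $d\Omega$ to $Z^1$ is zero \cite{Kar,Wei}.
\item[(b)] There are linear maps $P_\rho:(\fg^{2g})^*\to\fg^{2g}$, regular and $G$-equivariant in $\rho\in R$, such that if $\xi$ vanishes on $B^1$, then $P_\rho\xi\in Z^1$ and $\Omega(P_\rho\xi,-)=\xi$ on $Z^1$.
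\end{itemize}
To obtain (b), recall that Poincar\'e duality is a homotopy equivalence between the cellular cochain and chain complexes of free $\ZZ\Pi$-modules. The middle component of a homotopy inverse is a matrix over $\ZZ\Pi$. Evaluating it at $\Ad\rho$ gives $P_\rho$, up to sign.

Call $\rho\in R$ \emph{good} if its orbit is closed, $R$ is smooth at $\rho$, and $G_\rho$ acts trivially on $H^1(\Pi,\fg)$. In this case the slice $V$ of Fact \ref{Fact-GIT} (2) is smooth with trivial $G_\rho$-action near $\rho$. Hence $\pi(\rho)$ has a smooth open neighbourhood $X^\diamondsuit$, of dimension $\dim H^1(\Pi,\fg)$, over which $\pi$ is smooth and each fibre is a single orbit.

\subsection{A criterion for symplectic singularities}

\begin{Prop}\label{Prop-crit}
Let $g>0$. Suppose that $X$ is normal and that $R$ contains a good point. Then:
\begin{itemize}
\item[(i)] $X$ has symplectic singularities.
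\item[(ii)] If $X$ is smooth at $\pi(\rho)$, then $\dim H^1(\Pi,\fg)^{G_\rho}\ge\dim X$.
\end{itemize}
\end{Prop}
\begin{proof}
The restriction of $\Omega$ to $\pi^{-1}(X^\diamondsuit)$ is closed and invariant, and its kernel is the tangent space to the fibres of $\pi$. It therefore descends to a symplectic form $\omega$ on $X^\diamondsuit$. This open set is dense, as $X$ is connected and normal.

Let $Y\to X$ be a resolution, and regard $\omega$ as a rational form on $Y$. Shrink $X^\diamondsuit$ so that it embeds in $Y$. The closure of $\pi^{-1}(X^\diamondsuit)$ in $R\times_XY$ is invariant. By Fact \ref{Fact-GIT} (1) its image in $Y$ is closed, hence equal to $Y$. Resolving this closure gives a smooth variety $Y'$ and morphisms
$$
p:Y'\longrightarrow G^{2g},\qquad q:Y'\longrightarrow Y,
$$
such that $q$ is surjective and $q^*\omega=p^*\Omega$. In particular, $q^*\omega$ is regular.

Suppose that $\omega$ has a pole of order $k\ge1$ along a prime divisor $E\subset Y$. Some component of the divisor $q^{-1}(E)$ dominates $E$. At a general point of this component there are analytic coordinates in which $E=\{y_1=0\}$ and $q(u_1,u_2,\ldots)=(u_1^e,u_2,\ldots,u_{\dim Y})$. A term of $\omega$ with a pole of order $k$ pulls back to a term with a pole of order $ek-(e-1)\ge1$ if it contains $dy_1$, and of order $ek$ otherwise. Distinct terms cannot cancel, so we have a contradiction. Thus $\omega$ is regular on every resolution, and in particular on the smooth locus of $X$.

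It remains to prove nondegeneracy on the smooth locus. Extend $f,h\in\CC[X]$ to invariant functions on $G^{2g}$, and put $v_f(\rho)=P_\rho(d_\rho f)\in Z^1$. The function $\rho\mapsto d_\rho h(v_f(\rho))$ is regular and invariant, so it lies in $\CC[X]$. By (b), it is the Poisson bracket of $f$ and $h$ on $X^\diamondsuit$. Hence the bivector $\omega^{-1}$ is also regular on the smooth locus, which proves (i).

The same identity shows that, if $\pi(\rho)$ is smooth, then $d\pi(v_f(\rho))$ is the Hamiltonian vector of $f$ at $\pi(\rho)$. These vectors span $T_{\pi(\rho)}X$. Since $v_f(\rho)$ is fixed by $G_\rho$ and $d\pi$ kills $B^1$, (ii) follows.
\end{proof}

\subsection{Decompositions of character varieties}\label{subsec-dec}\hfill

Let $\tilde G=\prod_iG_i$ be the simply connected cover of $[G,G]$, with each $G_i$ almost simple, and let $Z$ be the kernel of $\tilde G\to G$. The inverse image of $\Rep(\Pi,G)$ under the Galois \'etale cover $(Z_G^\circ\times\tilde G)^{2g}\to G^{2g}$ is the disjoint union of the schemes
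$$
\tilde R_z=(Z_G^\circ)^{2g}\times\prod_i\Rep_{z_i}(\Pi,G_i),\qquad z=(z_i)_i\in Z.
$$
Each $\tilde R_z$ is stable under the Galois group, and is nonempty by Fact \ref{Fact-grp} (1). Denote its image by $\Rep(\Pi,G)_z$. We use the following theorem of Li \cite{Li}; see also the appendix by Ho-Liu to \cite{LR}.

\begin{Fact}\label{Fact-Li}
If $g>1$, the $\Rep(\Pi,G)_z$ with $z\in Z$ are the connected components of $\Rep(\Pi,G)$.
\end{Fact}

Given $z$, we call the factor $G_i$ \emph{special} if $g=2$, $G_i\cong\SL_2$ and $z_i=1$.

\section{Dimension estimates of singular loci}\label{sec-Dim}

We assume $g>1$ in this section. We bound the locus where $\mu$ is not a submersion for almost simple groups, and then pass to reductive groups.

\subsection{Almost simple groups}\hfill

Let $G$ be simply connected and almost simple, of dimension $n$ and rank $r$. For a closed subgroup $H$, let $\kappa(H)$ be the largest dimension of a fibre of the commutator map $H\times H\to H$.

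\begin{Lem}\label{Lem-count}\hfill
\begin{itemize}
\item[(i)] If $H$ is a Levi subgroup, then $\kappa(H)\le\dim H+r$.
\item[(ii)] If $H$ is any proper closed subgroup, then $\kappa(H)\le n+r-1$.
\item[(iii)] Every nonzero adjoint orbit in $\fg$ has dimension at least $2r$.
\end{itemize}
\end{Lem}
\begin{proof}
For fixed $A\in H$, the elements $B\in H$ with prescribed $[A,B]$ form at most one coset of $C_H(A)$. If $H$ is a Levi subgroup, the elements $A$ with $\dim C_H(A)=k$ form a set of dimension at most $(\dim H-k)+r$, by Fact \ref{Fact-grp} (2) for $H$. This gives (i).

A noncentral conjugacy class of $G$ is irreducible and generates $G$, so it meets a proper closed subgroup $H$ in a subset of smaller dimension. By Fact \ref{Fact-grp} (2) for $G$, the elements $A\in H$ with $\dim C_G(A)=k<n$ therefore form a set of dimension at most $(n-k-1)+r$. The finitely many central $A$ contribute at most $n$ to $\kappa(H)$. This gives (ii).

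A maximal torus acts on a nonzero adjoint orbit with finite kernel, so it has an orbit of dimension $r$ there. That orbit is isotropic for the Kirillov-Kostant symplectic form, whence (iii).
\end{proof}

\begin{Prop}\label{Prop-codim}
Let $z\in Z_G$, and let $\Sigma\subset\Rep_z(\Pi,G)$ be the set where $\fg^\Pi\neq0$. Then
$$
\dim\Sigma\le(2g-1)n-4,
$$
unless $g=2$, $G=\SL_2$ and $z=1$. In that case $(2g-1)n=9$, and $\Sigma$ is the union of a set of dimension $5$ and the $6$-dimensional set $G\cdot T^4$, where $T$ is a maximal torus.
\end{Prop}
\begin{proof}
By the Jordan decomposition, each $\rho\in\Sigma$ takes values in $H=G_x$ for some nonzero $x\in\fg$ which is semi-simple or nilpotent. These subgroups fall into finitely many conjugacy classes. Fix one, and put $d=n-\dim H$, so that $d\ge2r$. Choosing $(A_j,B_j)$ for $j\ge2$ determines $[A_1,B_1]$. So the set $\Sigma_H$ of those $\rho$ with values in a conjugate of $H$ satisfies
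$$
\dim\Sigma_H\le(2g-2)(n-d)+\kappa(H)+\dim G/N_G(H).
$$
If $x$ is semi-simple, then $H$ is a Levi subgroup, and Lemma \ref{Lem-count} (i) gives
$$
(2g-1)n-\dim\Sigma_H\ge(2g-2)d-r\ge(4g-5)r.
$$
If $x$ is nilpotent, the cocharacter of Fact \ref{Fact-grp} (3) normalises $H$ but does not lie in $H$. Hence $\dim G/N_G(H)\le d-1$, and Lemma \ref{Lem-count} (ii) gives
$$
(2g-1)n-\dim\Sigma_H\ge(2g-3)d-r+2\ge(4g-7)r+2.
$$
Both bounds are at least four unless $g=2$ and $r=1$. In that case $H$ is abelian of dimension one, so $\Sigma$ is empty unless $z=1$. If $z=1$, then $\dim\Sigma_H=4+\dim G/N_G(H)$, which is $6$ for semi-simple $x$ and $5$ for nilpotent $x$.
\end{proof}

\subsection{Reductive groups}

\begin{Cor}\label{Cor-Rep}
Let $G$ be reductive and $R=\Rep(\Pi,G)_z$.
\begin{itemize}
\item[(i)] $R$ is a normal local complete intersection.
\item[(ii)] Every $\rho\in R$ with a closed orbit and $G_\rho=Z_G$ is good, and such points exist. In particular, $\dim X=(2g-2)\dim G+2\dim Z_G$.
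\item[(iii)] Every singular point of $R$ of codimension at most three maps to a point of codimension two in $X$.
\end{itemize}
\end{Cor}
\begin{proof}
Each irreducible component of $\Rep_{z_i}(\Pi,G_i)$ has dimension at least $(2g-1)\dim G_i$, and $\mu$ is a submersion away from $\Sigma$. By Proposition \ref{Prop-codim}, this scheme is a local complete intersection of exactly that dimension, and is regular in codimension two. It is normal by Fact \ref{Fact-sing} (1). These properties pass to the product $\tilde R_z$ and to its \'etale quotient $R$, proving (i).

If $G_\rho=Z_G$, a lift of $\rho$ avoids $\Sigma$ in each factor, so $R$ is smooth at $\rho$. This gives the first assertion of (ii). By Fact \ref{Fact-grp} (1), we can choose $A_1,B_1$ generating a dense subgroup of $\tilde G$ and then solve $[A_1,B_1][A_2,B_2]=z$. Take the other entries to be $1$. The resulting point of $R$ has stabiliser $Z_G$, and its orbit is closed by Fact \ref{Fact-grp} (4). The Euler characteristic gives $\dim H^1(\Pi,\fg)$ at this point, hence $\dim X$.

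A singular point of codimension at most three in $\tilde R_z$ is a generic point of the locus where one special factor lies in the closure of $\SL_2\cdot T^4$. The image of $T^4$ has dimension four in the six-dimensional variety $\Ch(\Pi,\SL_2)$. So the point maps to a point of codimension two in $\tilde R_z\ds\tilde G$. Since $X$ is the quotient of $\tilde R_z\ds\tilde G$ by a finite group, (iii) follows.
\end{proof}

\section{Main results for $g>1$}\label{sec-Main}

In this section $g>1$, the group $G$ is reductive, and $R=\Rep(\Pi,G)_z$. Note that $X=R\ds\tilde G$.

\subsection{Symplectic singularities}

\begin{Thm}\label{Thm-symp}
The scheme $X$ is reduced and normal, and has symplectic singularities.
\end{Thm}
\begin{proof}
Normality, which includes reducedness, follows from Corollary \ref{Cor-Rep} (i) and Fact \ref{Fact-GIT} (1). By Corollary \ref{Cor-Rep} (ii), Proposition \ref{Prop-crit} applies.
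\end{proof}

\subsection{$\QQ$-factoriality}

\begin{Lem}\label{Lem-weight}
Let $\cL$ be a $\tilde G$-equivariant line bundle on $R$. For every $\rho\in R$, the group $\tilde G_\rho^\circ$ acts trivially on the fibre $\cL_\rho$.
\end{Lem}
\begin{proof}
For a cocharacter $\lambda$ of $\tilde G$, let $M_\lambda$ be its centraliser in $G$, and $\tilde M_\lambda$ the derived subgroup of its centraliser in $\tilde G$. As $\tilde G$ is simply connected, $\tilde M_\lambda$ is the simply connected cover of $[M_\lambda,M_\lambda]$. The fixed locus $R^\lambda$ consists of the points of $R$ with values in $M_\lambda$. The label $z$ of such a point is a product of commutators of lifts, so it is the same whether computed for $G$ or for $M_\lambda$. Therefore $R^\lambda$ is nonempty exactly when $z\in\tilde M_\lambda$, and then it equals $\Rep(\Pi,M_\lambda)_z$. Call such $\lambda$ \emph{admissible}.

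If $\lambda$ is admissible, $R^\lambda$ is connected by Fact \ref{Fact-Li} for $M_\lambda$. So $\lambda$ acts on all fibres of $\cL$ over $R^\lambda$ with the same weight $w(\lambda)$. Admissibility and $w$ are invariant under conjugation. It suffices to prove $w=0$, since a character of a connected linear algebraic group is trivial if it kills every cocharacter.

Choose a maximal torus $T\subset\tilde G$ and simple roots $\Delta$. Then $T$ is the direct product of the groups $\alpha^\vee(\Gm)$ with $\alpha\in\Delta$. Write $z=\prod_\alpha\alpha^\vee(z_\alpha)$, and set
$$
I=\{\alpha\in\Delta\mid z_\alpha\neq1\},\qquad
\Lambda=\{\lambda:\Gm\to T\mid\langle\alpha,\lambda\rangle=0\text{ for all }\alpha\in I\}.
$$
For dominant $\lambda$, the group $T\cap\tilde M_\lambda$ is the product of the $\alpha^\vee(\Gm)$ with $\alpha\in\Delta$ and $\langle\alpha,\lambda\rangle=0$. So a dominant cocharacter is admissible if and only if it lies in $\Lambda$. Take a dominant $\lambda_0$ orthogonal to exactly the simple roots in $I$. Every $\lambda\in\Lambda$ centralises $M_{\lambda_0}$, and so fixes each point of the nonempty set $R^{\lambda_0}$. Hence all elements of $\Lambda$ are admissible, and $w$ is additive on $\Lambda$.

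For a suitably scaled rational inner product invariant under the Weyl group, we can thus write $w=(\xi,-)$ on $\Lambda$, with $\xi\in\Lambda$. Let $\lambda=\pm\xi$, and let $\lambda^+$ be its dominant conjugate. Then $\lambda^+$ is admissible, so $\lambda^+\in\Lambda$. The equality $w(\lambda^+)=w(\lambda)$ now reads $(\lambda,\lambda^+)=(\lambda,\lambda)$. As $\lambda$ and $\lambda^+$ have the same length, $\lambda=\lambda^+$. Both $\xi$ and $-\xi$ are therefore dominant, and $\xi=0$ because $\tilde G$ is semi-simple. Every admissible cocharacter is conjugate into $\Lambda$, so $w=0$.
\end{proof}

\begin{Thm}\label{Thm-Qfac}
The variety $X$ is $\QQ$-factorial.
\end{Thm}
\begin{proof}
Let $D$ be a Weil divisor on $X$. By Theorem \ref{Thm-symp} and Fact \ref{Fact-sing} (3), after taking a multiple we may assume that $D$ is Cartier on an open set $U$ containing all points of codimension at most two. Let $E$ be the closure in $R$ of the divisor $\pi^*(D|_U)$. It is invariant, and it is Cartier on $\pi^{-1}(U)$ and on the smooth locus of $R$. By Corollary \ref{Cor-Rep} (iii) and Fact \ref{Fact-sing} (2), it is Cartier everywhere.

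Let $\rho$ have a closed orbit, and let $m$ be the number of components of $\tilde G_\rho$. By Lemma \ref{Lem-weight}, the line bundle $\cO_R(mE)$ has a nowhere vanishing invariant section along this orbit. Since $R$ is affine and $\tilde G$ is reductive, it extends to an invariant global section $f$. Over the complement of the support of $D$, this section is an invariant regular function, so $f\in\CC(X)$.

The invariant divisor $\divi(f)+mE$ misses the orbit of $\rho$. By Fact \ref{Fact-GIT} (1), it misses $\pi^{-1}(U')$ for some neighbourhood $U'$ of $\pi(\rho)$. The local equations of $\divi(f)+mD$ on $U\cap U'$ therefore pull back to invariant units, and so are units. As $U$ contains all points of codimension one, $mD=-\divi(f)$ on $U'$. Finitely many such $U'$ cover $X$, and the theorem follows.
\end{proof}

\subsection{Symplectic resolutions}\label{subsec-res}

\begin{proof}[Proof of Theorem \ref{Thm-B}]
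Let $F\subset R$ be the closed invariant set of representations fixing a nonzero vector in the Lie algebra of some special factor, and put $U=X\setminus\pi(F)$. By Theorem \ref{Thm-Qfac} and Fact \ref{Fact-sing} (4), it suffices to show that the singular locus of $U$ has codimension at least four and, outside the excluded case, is nonempty.

Let $\rho$ have a closed orbit and stabiliser $H$. If $H=Z_G$, then $\pi(\rho)$ is smooth by Corollary \ref{Cor-Rep} (ii). Suppose $H\neq Z_G$. The space $\fc=(\fg^H)^\Pi$ is the Lie algebra of the centre of $H$, so it lies in a Cartan subalgebra of $\fg$. Put $m=\dim\fg-\dim\fg^H$ and $s=\dim\fc-\dim Z_G$. We have $H^1(\Pi,\fg)^H=H^1(\Pi,\fg^H)$, so the Euler characteristic and Poincar\'e duality give
$$
\delta:=\dim X-\dim H^1(\Pi,\fg)^H=(2g-2)m-2s.
$$
At least $s$ pairs of opposite roots are nonzero on $\fc$, and $\fg^H$ centralises $\fc$; hence $m\ge2s$. Also $m\ge2$, because $H$ contains a semi-simple element outside $Z_G$. Thus $\delta\ge(2g-3)m\ge2$, and $\pi(\rho)$ is singular by Proposition \ref{Prop-crit} (ii).

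If the even number $\delta$ is less than four, then $g=2$, $m=2$ and $s=1$. So exactly one pair of roots $\pm\alpha$ is nonzero on $\fc$. For any other root $\beta$, both $\beta$ and its reflection in $\alpha$ vanish on $\fc$, so $\beta$ is orthogonal to $\alpha$. Hence $\pm\alpha$ are the roots of a factor $G_i\cong\SL_2$, and $\rho$ fixes the nonzero projection of $\fc$ to its Lie algebra. This factor is special by Proposition \ref{Prop-codim}, so $\rho\in F$. By Fact \ref{Fact-GIT} (2), the singular locus of $U$ has codimension at least four.

It remains to find $\rho\notin F$ with a closed orbit and $G_\rho\ne Z_G$. We take the image of a tuple $(\rho_i)_i\in\prod_i\Rep_{z_i}(\Pi,G_i)$, where $\rho_i$ generates a dense subgroup of $G_i$ except as follows.
\begin{itemize}
\item Suppose $z\ne1$. Whenever $z_i\ne1$, take $\rho_i=(a_i,b_i,1,\ldots,1)$ with a closed orbit and $[a_i,b_i]=z_i$. Conjugation by the noncentral element $\prod a_i$ multiplies $B_1$ by $z$ and fixes the other entries, so it fixes $\rho$.
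\item Suppose $z=1$ and some factor $G_i$ is not special. Take this $\rho_i$ to be trivial.
\item Suppose all factors are special and $Z$ contains some $\zeta\neq1$. Let $a,b\in\SL_2$ generate the quaternion group. Whenever $\zeta_i\ne1$, take $\rho_i=(a,b,b,a)$. Conjugation by $a$ in these factors multiplies $B_1$ and $A_2$ by $\zeta$, so it fixes $\rho$.
\end{itemize}
The only case left is $g=2$ and $[G,G]=\tilde G\cong\SL_2^k$.
\end{proof}

\begin{Rem}
The supplementary assertion of factoriality in \cite[Theorem 6.3]{Shu1} is not part of Theorem \ref{Thm-A}, and it fails for $G=\PGL_2$ and $z\neq1$. Here $X$ is the quotient of a smooth variety by $\{\pm1\}^{2g}$. By the proof above, the action is free in codimension one but not free. A character that is nontrivial on some stabiliser then gives a reflexive sheaf of rank one on $X$ that is not invertible.
\end{Rem}

\section{The case $g=1$}\label{sec-g=1}

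We first prove the restriction theorem for commuting pairs in a Lie algebra. We then use it to compute the completed local rings of $\Ch(\ZZ^2,G)$.

\subsection{Commuting pairs in a Lie algebra}\hfill

Let $G$ be reductive, with Cartan subalgebra $\ft$ and Weyl group $W$. Let $\fC_\fg\subset\fg\times\fg$ be the scheme defined by $[x,y]=0$. Its coordinate ring is the zeroth homology of the Koszul complex
$$
K_\fg=\CC[\fg]\otimes\CC[\fg]\otimes{\textstyle\bigwedge}\fg^*,\qquad d\theta=[x,y],
$$
where $x$, $y$ and $\theta$ denote the coordinates in the three factors. Let $t\in\Gm$ act by $(x,y,\theta)\mapsto(t^2x,y,t^2\theta)$. The word \emph{degree} will always refer to this action, and not to the homological grading. A function with $f(t\cdot v)=t^kf(v)$ has degree $k$, so a vector that is multiplied by $t^k$ has degree $-k$. The differential preserves degrees.

We view $K_\fg$ as the global sections of a bounded $G\times\Gm$-equivariant complex $\cK$ of free modules on the $x$-space $\fg$. Let $\fm\subset\CC[\fg]^G$ be the ideal of invariants in $x$ that vanish at $0$. We write $H^*_\fm$ for local hypercohomology, computed by tensoring with the extended \v Cech complex on homogeneous generators of $\fm$.

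\begin{Lem}\label{Lem-degree}
The groups $H^*_\fm(K_\fg^G)$ vanish in positive degrees.
\end{Lem}
\begin{proof}
The ideal $\fm$ cuts out the nilpotent cone $\mathcal N$, and taking $G$-invariants is exact. So the groups in question are $H^*_{\mathcal N}(\fg,\cK)^G$. Remove the finitely many nilpotent orbits one at a time, in order of increasing dimension. By the long exact sequences for supports, it suffices to treat $H^*_O(U,\cK)^G$, where $O=G\cdot e$ is a nilpotent orbit that is closed in a $G\times\Gm$-stable open set $U\subset\fg$.

Let $N$ be the normal bundle of $O$ and $c$ its rank. Since $O$ is smooth, the only nonzero local cohomology sheaf of $\cO_U$ along $O$ is $\mathcal H^c_O(\cO_U)$. The annihilators of the powers of the ideal of $O$ form an exhaustive equivariant filtration of this sheaf, with quotients $\Sym^kN\otimes\det N$ for $k\ge0$. As cohomology commutes with filtered colimits, it suffices to treat
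$$
H^*(O,\Sym^kN\otimes\det N\otimes\cK|_O)^G.
$$

The fibre of $\cK$ at $e$ is the Koszul complex of the linear map $\ad e:\fg\to\fg$. This map has kernel $\fg_e$ and cokernel $\fg/[e,\fg]=N_e$. The last identification is equivariant for the stabiliser of $e$ in $G\times\Gm$, because $x$ and $\theta$ transform in the same way. The homology sheaves of $\cK|_O$ are therefore the homogeneous bundles with fibres $\CC[\fg_e]\otimes\bigwedge^iN_e^*$. Now
$$
\det N_e\otimes{\textstyle\bigwedge^i}N_e^*\cong{\textstyle\bigwedge^{c-i}}N_e.
$$
By the hypercohomology spectral sequence, it remains to treat $H^*(O,\mathcal V)^G$, where $\mathcal V$ is the homogeneous bundle with fibre
$$
V=\Sym^kN_e\otimes{\textstyle\bigwedge^{c-i}}N_e\otimes\CC[\fg_e].
$$
These groups are computed by the $G$-invariants of the \v Cech complex of the faithfully flat cover $G\to O$, that is, by the complex with terms $\CC[G_e]^{\otimes j}\otimes V$ for $j\ge0$.

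Take $\gamma$ as in Fact \ref{Fact-grp} (3). On $G$-invariants, we may compute degrees using the cocharacter $t\mapsto(\gamma(t)^{-1},t)$ of $G\times\Gm$. It fixes $e$, and its action on $O$ lifts to the action $u\mapsto\gamma(t)^{-1}u\gamma(t)$ on $G$. On $G_e$, and hence on $\fg_e$, this action has a limit as $t\to\infty$. So $\CC[G_e]$ and $\CC[\fg_e]$ lie in nonpositive degrees. On $N_e$ the action is $t^2\Ad_{\gamma(t)^{-1}}$, which multiplies weight vectors by positive powers of $t$. So $N_e$ lies in negative degrees. Every term $\CC[G_e]^{\otimes j}\otimes V$ thus lies in nonpositive degrees.
\end{proof}

\begin{Thm}\label{Thm-Chev}
The restriction map $K_\fg^G\to K_\ft^W$ is a quasi-isomorphism. In particular,
$$
\CC[\fC_\fg]^G\cong\CC[\ft\times\ft]^W.
$$
\end{Thm}
\begin{proof}
We use induction on $\dim\fg$, the case $\fg=0$ being trivial. The centre of $\fg$ contributes the same tensor factor to both sides, so we may assume that $\fg$ is semi-simple. Let $C$ be the cone of the restriction map. It is a bounded complex of graded modules over $\CC[\fg]^G=\CC[\ft]^W$.

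We first show that $C$ is exact away from $\fm$. Let $0\ne s\in\ft$, and let $L=G_s$. This is a proper Levi subgroup, with Lie algebra $\fl$ and Weyl group $W_L$. Write $\fg=\fl\oplus\fq$ as an $L$-module. Let $\fl'\ni s$ be the open set of $x\in\fl$ with $\det(\ad x|_\fq)\neq0$, and put $\ft'=\ft\cap\fl'$. These are the standard \'etale slices at $s$: the map
$$
\fl'\ds L=\ft'/W_L\longrightarrow\ft/W=\fg\ds G
$$
is \'etale, and base change along it turns $\fg$ into $G\times^L\fl'$ and $\ft$ into $W\times^{W_L}\ft'$. The base change of the restriction map is therefore the composite
$$
(K_\fg|_{x\in\fl'})^L\longrightarrow(K_\fl|_{x\in\fl'})^L\longrightarrow(K_\ft|_{x\in\ft'})^{W_L}.
$$
The first arrow sets the $\fq$-components of $y$ and $\theta$ to zero. It is a quasi-isomorphism, because $\ad x$ preserves $\fl$ and $\fq$ and is invertible on $\fq$. The second arrow is a localisation of the restriction map for $\fl$, so it is a quasi-isomorphism by induction.

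Thus $H^*(C)$ is $\fm$-power torsion, and so $H^*(C)=H^*_\fm(C)$. Apply Lemma \ref{Lem-degree} to $G$ and to its maximal torus, noting that $\fm$ cuts out the origin of $\ft$. We find that both $H^*_\fm(K_\fg^G)$ and $H^*_\fm(K_\ft^W)$ vanish in positive degrees. Hence so does $H^*(C)$.

The complex $C$ is zero in negative degrees. In degree zero only the variable $y$ occurs, and the restriction map is Chevalley's isomorphism $\CC[\fg]^G\to\CC[\ft]^W$. So $C$ is exact. The last assertion follows on taking zeroth homology.
\end{proof}

\subsection{Local structure of the character variety}\hfill

Let $\Pi=\ZZ^2$, and let $\pi:R\to X$ be as in Section \ref{sec-Rep}.

\begin{Prop}\label{Prop-local}
Let $\rho=(a,b)\in R$ have a closed orbit and stabiliser $H$. Let $S\subset H$ be a maximal torus with Lie algebra $\fs$, and let $\Gamma$ be the finite image of $N_H(S)$ in $\GL(\fs)$. Then
$$
\hat\cO_{X,\pi(\rho)}\cong\CC[[\fs\times\fs]]^\Gamma.
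$$
If $\Gamma$ is trivial, then $\rho$ is good.
\end{Prop}
\begin{proof}
The elements $a$ and $b$ lie in the centre of $H$, and they are semi-simple by Fact \ref{Fact-grp} (4). So $\fg=\fh\oplus\fq$, where $\Pi$ acts trivially on $\fh$ and by nontrivial characters on $\fq$. In particular, $H^*(\Pi,\fq)=0$. Consider the natural map
$$
G\times^H\Rep(\Pi,H)\longrightarrow\Rep(\Pi,G)
$$
at the point $[1,\rho]$. Its differential $\fq\oplus Z^1(\Pi,\fh)\to Z^1(\Pi,\fg)$ is bijective. The obstruction to lifting a deformation of $\rho$ in $H$ across a small extension of Artin rings lies in $H^2(\Pi,\fh)$, which injects into $H^2(\Pi,\fg)$. So a deformation lifts in the source whenever its image lifts in the target. By the infinitesimal criterion, the map is \'etale at $[1,\rho]$. It is equivariant and restricts to an isomorphism between the two orbits, so it identifies their infinitesimal neighbourhoods.

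Next, $(x,y)\mapsto(a\exp x,b\exp y)$ is an $H$-equivariant isomorphism from the formal neighbourhood of $0$ in $\fC_\fh$ to that of $\rho$ in $\Rep(\Pi,H)$. Indeed, over an Artin ring the two entries commute if and only if $(\exp(\ad x)-1)y=0$, and $\exp(\ad x)-1$ is the product of $\ad x$ and an invertible operator.

Applying Fact \ref{Fact-GIT} (3) to $G$ and to $H$, we see that $\hat\cO_{X,\pi(\rho)}$ is the completion of $\CC[\fC_\fh]^H$ at the origin. Since $H=H^\circ N_H(S)$, Theorem \ref{Thm-Chev} for $H^\circ$ gives $\CC[\fC_\fh]^H\cong\CC[\fs\times\fs]^\Gamma$.

If $\Gamma$ is trivial, so is the Weyl group of $H^\circ$. Then $H^\circ=S$, and $H=N_H(S)$ acts trivially on $H^1(\Pi,\fg)=\fs\times\fs$. Moreover, $\fC_\fh=\fs\times\fs$ is smooth, so $R$ is smooth at $\rho$.
\end{proof}

\begin{Thm}\label{Thm-g=1}
For $g=1$, the scheme $X$ is reduced, normal and $\QQ$-factorial, and has symplectic singularities.
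\end{Thm}
\begin{proof}
The ring $\CC[[\fs\times\fs]]^\Gamma$ is a normal domain whose class group is killed by $|\Gamma|$. By faithful flatness, the local ring of $X$ at each closed point is a normal domain, and its class group embeds in that of its completion. Thus $X$ is reduced, normal and $\QQ$-factorial.

In particular, $X$ has a smooth point $\pi(\rho)$, and we may take the orbit of $\rho$ to be closed. By the Chevalley-Shephard-Todd theorem, the corresponding group $\Gamma$ is generated by reflections of $\fs\times\fs$. Fixed subspaces of a diagonal action have even codimension, so $\Gamma$ is trivial. Hence $\rho$ is good, and Proposition \ref{Prop-crit} completes the proof.
\end{proof}

\end{document}
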